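\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the extremal entropy of subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformly random binary $n$-word is sent through a deletion channel and an $m$-word $u$ is received. Atashpendar, Roscoe and Ryan conjectured that the entropy of the input given $u$ is smallest when $u$ is constant and largest when $u$ is alternating. We settle both assertions. The first is true for all $n>m$, over every alphabet. The second is false for every sufficiently large $m$ and every $n\ge Cm$, where $C$ is an absolute constant. The counterexample comes from flipping every third pair of adjacent letters in the alternating word. It rests on an asymptotic formula for the information revealed by any balanced periodic word, valid whenever $m$ and $n/m$ tend to infinity. Finally, we prove that in this range the alternating word reveals the least information up to a constant factor precisely when $n=\Omega(m^2)$.
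\end{abstract}

\section{Introduction}

An {\em $n$-word} is a sequence of $n$ letters, and a {\em subword} is a subsequence, not necessarily consecutive. A consecutive subword is a {\em factor}. Unless stated otherwise, the letters are $+1$ and $-1$, written $+$ and $-$. Let $\occ(u,y)$ be the number of occurrences of $u$ as a subword of $y$.

Suppose that the letters of a uniformly random $n$-word are deleted independently with a common probability, and that what remains is the $m$-word $u$. The conditional distribution of the original word is
$$
P_u(y)=\frac{\occ(u,y)}{\binom nm 2^{n-m}}\;.
$$
Let $H(u,n)$ be the Shannon entropy of $P_u$, with natural logarithms, and let
$$
D(u,n)=n\ln 2-H(u,n)
$$
be the amount of information that $u$ reveals. The average of $D(u,n)$ is the mutual information of the deletion channel with uniform input; see \cite{DSV}. The question of which words reveal the most and the least was raised by Atashpendar, Roscoe and Ryan \cite{ARR}, in connection with information leakage in quantum key distribution. Let $a_m={+}{-}{+}{-}\cdots$ be the alternating $m$-word. Their experiments led to the following conjecture, restated in \cite{ABC,AMRR}.

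\begin{conjecture}\label{conj}
Let $n>m$. Among all binary $m$-words $u$, the entropy $H(u,n)$ is
{\rm (i)} minimized by the constant words and {\rm (ii)} maximized by $a_m$ and $-a_m$.
\end{conjecture}

Part (i) was proved for $n-m\le2$ by Atashpendar et al.\ \cite{ABC}. Singhvi, Sabary, Bar-Lev and Yaakobi \cite{SSBY} studied the extremal words for one and two deletions or insertions. At the other end of the range, Atashpendar, Mestel, Roscoe and Ryan \cite{AMRR} proved part (i) for fixed $m$ and $n\to\infty$, using the subword statistics of Flajolet, Szpankowski and Vall\'ee \cite{FSV}. To our knowledge, both parts have remained open in general, and part (ii) even for fixed $m$ and $n\to\infty$.

We begin with part (i), which holds in a stronger form. Over an alphabet of size $q$, the entropy $H(u,n)$ is defined in the same way, with $q^{n-m}$ replacing $2^{n-m}$.

\begin{theorem}\label{t:min}
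Let $n>m$, let $u$ be an $m$-word over a finite alphabet $\Sigma$, and let $a\in\Sigma$. For every convex function $\varphi$ on $[0,\infty)$,
$$
\sum_{y\in\Sigma^n}\varphi(\occ(u,y))\le\sum_{y\in\Sigma^n}\varphi(\occ(a^m,y))\;.
$$
The inequality is strict if $\varphi$ is strictly convex and $u$ is not constant. In particular, the constant words are the only minimizers of $H(u,n)$.
\end{theorem}

Part (ii), on the other hand, fails in almost the entire range of the parameters.

\begin{theorem}\label{t:max}
There are absolute constants $C$ and $m_0$ such that for every $m\ge m_0$ there is an $m$-word $u$ with
$$
D(u,n)\le 0.996\,D(a_m,n)\qquad\text{for all } n\ge Cm\;.
$$
If $6$ divides $m$, one may take $u=({+}{-}{-}{+}{+}{-})^{m/6}$.
\end{theorem}

As $u$ does not depend on $n$, the conjecture is also false for each fixed $m\ge m_0$ in the limit $n\to\infty$. The advantage of our word in that limit is only about half a percent, so its proof needs sharp constants. These come from our next theorem, which requires some notation. For a bounded real sequence $z=(z_0,z_1,\ldots)$, put
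$$
\pi_h(s)=e^{-s}\frac{s^h}{h!}\;,\qquad B_z(s)=\sum_{h\ge0}z_h\pi_h(s)\;,\qquad Q(z)=\int_0^\infty B_z(s)^2\,ds\;.
$$
A $p$-word $w$ is {\em balanced} if its letters sum to zero. Its {\em autocorrelation sequence} $\rho^w$ is given by
$$
\rho^w_h=\frac1p\sum_{i=1}^p w_iw_{i+h+1}\qquad(h\ge0)\;,
$$
with indices modulo $p$. We write $v^R$ for the reverse of $v$ and $w^\infty$ for $www\cdots$.

\begin{theorem}\label{t:formula}
Fix a nonempty balanced word $w$ and two possibly empty words $\alpha,\beta$. Let $u=\alpha w^k\beta$ have length $m$. As $m\to\infty$ and $n/m\to\infty$,
$$
D(u,n)=\bigl(Q(\alpha w^\infty)+Q(\beta^R(w^R)^\infty)+o(1)\bigr)\frac{m}{2n}+\bigl(Q(\rho^w)+o(1)\bigr)\frac{m^3}{2n^2}\;.
$$
\end{theorem}

The first term comes from the two ends of the word and dominates when $n\gg m^2$. The second comes from its interior and dominates when $n\ll m^2$. Table~\ref{table:constants} shows that our word beats the alternating word in both terms.

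\begin{table}[ht]
\centering
\begin{tabular}{c||c|c}
$w$ & $Q(w^\infty)=Q((w^R)^\infty)$ & $Q(\rho^w)$\\
\hline
${+}{-}$ & $1/4$ & $1/4$\\
\hline
${+}{-}{-}{+}{+}{-}$ & $815/3276=0.2487...$ & $1073/9828=0.1091...$
\end{tabular}
\caption{The constants of Theorem \ref{t:formula} for two periodic words.}
\label{table:constants}
\end{table}

Finally, we determine when part (ii) is at least correct in order of magnitude. Let $d(m,n)$ be the minimum of $D(u,n)$ over all binary $m$-words $u$.

\begin{theorem}\label{t:order}
Suppose that $m\to\infty$ and $n/m\to\infty$. If $n=\Omega(m^2)$, then $d(m,n)=\Theta(D(a_m,n))=\Theta(m/n)$. If $n=o(m^2)$, then $d(m,n)=o(D(a_m,n))$.
\end{theorem}

We do not identify the words that attain $d(m,n)$, nor do we decide for which pairs with $n<Cm$ the alternating word is optimal.

The idea of testing a word against flips is taken from Yuster's work \cite{Yuster} on the minimum density of monotone subwords. He compares a word with those obtained by flipping two adjacent letters or by changing individual letters. For odd length, he finds in this way that every non-alternating binary word can be improved. For larger alphabets he passes to a structured family of words and evaluates an explicit limiting function on it. Here, evaluating the effect of flips on the limiting function $Q$ motivates the word used in Theorem~\ref{t:max}. The new phenomenon is that flips which are harmful on their own can be beneficial together. The proof of Theorem~\ref{t:formula} uses the orthogonal decomposition of the subword count, as in Janson and Szpankowski \cite{JS}, who studied this count for long patterns, including alternating ones.

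We prove Theorem~\ref{t:min} in Section~\ref{sec:exact}. Section~\ref{sec:construction} presents the construction and deduces Theorem~\ref{t:max} from Theorem~\ref{t:formula}, whose proof occupies Section~\ref{sec:formula}. Theorem~\ref{t:order} is proved in Section~\ref{sec:order}.

\section{An exact result}\label{sec:exact}

The following proof is an instance of the standard replacement method for convex comparison.

\begin{proof}[Proof of Theorem \ref{t:min}]
For $0\le j\le n$, let
$$
N_j(y)=\sum_{1\le s_1<\cdots<s_m\le n}\ \prod_{i:\,s_i\le j}{\bf 1}[y_{s_i}=a]\prod_{i:\,s_i>j}{\bf 1}[y_{s_i}=u_i]\;.
$$
Thus $N_0(y)=\occ(u,y)$ and $N_n(y)=\occ(a^m,y)$. Fix $j\ge1$ and fix all letters of $y$ other than $y_j$. Split the tuples according to whether they avoid $j$, or have $s_i=j$ for some $i$ with $u_i=c$. This gives nonnegative numbers $A$ and $A_c$, $c\in\Sigma$, independent of $y_j$, such that
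$$
N_{j-1}(y)=A+A_{y_j}\;,\qquad N_j(y)=A+{\bf 1}[y_j=a]\sum_{c\in\Sigma}A_c\;.
$$
The function $t\mapsto\varphi(A+t)-\varphi(A)$ is convex and vanishes at $0$, so it is superadditive on $[0,\infty)$. Hence
\begin{equation}\label{e:convex}
\sum_{c\in\Sigma}\varphi(A+A_c)\le\varphi\Bigl(A+\sum_{c\in\Sigma}A_c\Bigr)+(|\Sigma|-1)\varphi(A)\;.
\end{equation}
Summing over the other letters gives $\sum_y\varphi(N_{j-1}(y))\le\sum_y\varphi(N_j(y))$, and the inequality follows.

If $\varphi$ is strictly convex, then \eqref{e:convex} is strict whenever two of the $A_c$ are positive. Suppose that $u_i\ne u_{i+1}$. Take $j=i+1$, let $y_1=\cdots=y_i=a$, and let $y_{j+1}\cdots y_{m+1}=u_{i+1}\cdots u_m$. The tuple $[m+1]\setminus\{i\}$ contributes to $A_{u_i}$, and the tuple $[m+1]\setminus\{i+2\}$ contributes to $A_{u_{i+1}}$. So the inequality is strict.

Lastly, $Z=\sum_y\occ(u,y)=\binom nm|\Sigma|^{n-m}$ does not depend on $u$, and $H(u,n)=\ln Z-\frac1Z\sum_y\varphi(\occ(u,y))$ for $\varphi(t)=t\ln t$.
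\end{proof}

\section{A construction by flips}\label{sec:construction}

In this section, norms and inner products are those of $L^2(0,\infty)$. We use the identities
\begin{equation}\label{e:poisson}
\sum_{h\ge0}\zeta^h\pi_h(s)=e^{-(1-\zeta)s}\;,\qquad
\langle\pi_i,\pi_j\rangle=\binom{i+j}{i}2^{-i-j-1}\;,\qquad
\pi_i*\pi_j=\pi_{i+j+1}\;.
\end{equation}
By the first one, $B_z$ decays exponentially whenever $z$ is eventually periodic with mean zero. By the second, $\|\pi_h\|\to0$ as $h\to\infty$.

For $w={+}{-}$, each of $w^\infty$, $(w^R)^\infty$ and $\rho^w$ has $B_z(s)=\pm e^{-2s}$. This gives the first row of Table~\ref{table:constants}, and Theorem~\ref{t:formula} yields
\begin{equation}\label{e:alt}
D(a_m,n)=(1+o(1))\Bigl(\frac{m}{4n}+\frac{m^3}{8n^2}\Bigr)\;.
\end{equation}

Let us test the infinite alternating word against flips. Index its letters from $0$, and flip the letters in positions $j$ and $j+1$ for every $j$ in a finite set $J$ of even integers. Each flip subtracts $2(\pi_j-\pi_{j+1})$ from $B_z$. Since $\langle e^{-2s},\pi_j\rangle=3^{-j-1}$, the resulting word $z$ has
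$$
Q(z)=\frac14+4\Bigl(\,\Bigl\|\sum_{j\in J}(\pi_j-\pi_{j+1})\Bigr\|^2-\sum_{j\in J}\frac{2}{3^{j+2}}\Bigr)\;.
$$
For $J=\{2\}$ the expression in parentheses is $\frac1{32}-\frac2{81}$, which is positive but small. Moreover, $\pi_2-\pi_3$ and $\pi_8-\pi_9$ have a negative inner product, large enough that a second flip at $j=8$ recovers much of the loss. This suggests flipping at $j=2,8,14,\ldots$, which produces the periodic word of the next lemma.

\subsection{The constants of Table \ref{table:constants}}

\begin{lemma}\label{l:constants}
For $w={+}{-}{-}{+}{+}{-}$ we have $Q(w^\infty)=Q((w^R)^\infty)=\frac{815}{3276}$ and $Q(\rho^w)=\frac{1073}{9828}$.
\end{lemma}
\begin{proof}
Since $w^R=-w$, the first two quantities are equal. The sequence $\rho^w$ has period $\frac13(-1,-1,1,-1,-1,3)$. Checking $h=0,\ldots,5$ shows that
\begin{align*}
(w^\infty)_h&=\tfrac23\cos\bigl(\tfrac{\pi h}3+\tfrac{2\pi}3\bigr)+\tfrac2{\sqrt3}\cos\bigl(\tfrac{2\pi h}3-\tfrac\pi6\bigr)+\tfrac13(-1)^h\;,\\
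\rho^w_h&=\tfrac29\cos\bigl(\tfrac{\pi h}3+\tfrac{\pi}3\bigr)+\tfrac23\cos\bigl(\tfrac{2\pi h}3+\tfrac{2\pi}3\bigr)-\tfrac19(-1)^h\;.
\end{align*}
Writing $\theta=\sqrt3s/2$, we obtain from \eqref{e:poisson} that
\begin{align*}
B_{w^\infty}(s)&=\tfrac23e^{-s/2}\cos\bigl(\theta+\tfrac{2\pi}3\bigr)+\tfrac2{\sqrt3}e^{-3s/2}\cos\bigl(\theta-\tfrac\pi6\bigr)+\tfrac13e^{-2s}\;,\\
B_{\rho^w}(s)&=\tfrac29e^{-s/2}\cos\bigl(\theta+\tfrac{\pi}3\bigr)+\tfrac23e^{-3s/2}\cos\bigl(\theta+\tfrac{2\pi}3\bigr)-\tfrac19e^{-2s}\;.
\end{align*}
In each line, call the three summands $f_1,f_2,f_3$. Their inner products follow from the formula $\int_0^\infty e^{-as}\cos(bs+\phi)\,ds=\operatorname{Re}\bigl(e^{i\phi}/(a-ib)\bigr)$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c|c|c|c|c}
&\|f_1\|^2&\|f_2\|^2&\|f_3\|^2&2\langle f_1,f_2\rangle&2\langle f_1,f_3\rangle&2\langle f_2,f_3\rangle\\
\hline
w^\infty&\frac5{18}&\frac7{18}&\frac1{36}&-\frac{11}{21}&-\frac8{63}&\frac8{39}\\
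\hline
\rho^w&\frac1{81}&\frac2{27}&\frac1{324}&-\frac1{189}&-\frac2{567}&\frac{10}{351}
\end{array}
$$
The first row sums to $(910+1274+91-1716-416+672)/3276=815/3276$. The second sums to $(364+2184+91-156-104+840)/29484=1073/9828$.
\end{proof}

\subsection{Words of every length}

\begin{proof}[Proof of Theorem \ref{t:max}]
Let $w$ be as in Lemma~\ref{l:constants}. Let $r\in\{0,\ldots,5\}$ be the residue of $m$ modulo $6$, and let $v$ be the word consisting of $r$ plus signs. We take $u=w^kvw^\ell$, where $\ell$ is a large absolute constant. For $r=0$ this is $w^{m/6}$.

To apply Theorem~\ref{t:formula} with $\beta=vw^\ell$, we need to estimate $Q(z)$ for $z=(w^R)^\ell v(w^R)^\infty$. The difference $z-(w^R)^\infty$ consists of $6\ell$ zeros followed by the sequence $\delta=v(w^R)^\infty-(w^R)^\infty$. This sequence depends only on $r$ and is eventually periodic with mean zero, so $B_\delta$ is integrable. By \eqref{e:poisson} and Young's inequality,
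$$
\|B_z-B_{(w^R)^\infty}\|=\|\pi_{6\ell-1}*B_\delta\|\le\|\pi_{6\ell-1}\|\int_0^\infty|B_\delta(s)|\,ds\;,
$$
which tends to $0$ as $\ell\to\infty$. As $815/3276<0.2488$, we can fix $\ell$ so that $Q(z)<0.2488$ for all six values of $r$. Theorem~\ref{t:formula} now gives
$$
D(u,n)\le(0.9952+o(1))\frac m{4n}+(0.44+o(1))\frac{m^3}{8n^2}\;.
$$
By \eqref{e:alt}, this is at most $0.996\,D(a_m,n)$ once $m$ and $n/m$ exceed suitable absolute constants.
\end{proof}

\section{Fourier weights and the asymptotic formula}\label{sec:formula}

Throughout this section $\eps=m/n$, and we assume that $\eps\le\frac18$ and $m\ge4$. Asymptotic notation refers to $m\to\infty$ and $\eps\to0$. Notice that $m^3/n^2=\eps^2m=\eps^3n$.

A sample from $P_u$ is obtained by choosing a uniformly random $m$-subset $S=\{s_1<\cdots<s_m\}$ of $[n]$, writing $u$ on $S$, and filling the other positions at random. The density of $P_u$ with respect to the uniform distribution is therefore
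$$
L(y)=\E_S\prod_{i=1}^m(1+u_iy_{s_i})=\sum_{T\subseteq[n]}\widehat L(T)\prod_{t\in T}y_t\;,
$$
and $D(u,n)=\E_y[L\ln L]$ is the relative entropy of $P_u$ with respect to the uniform distribution. Let $R(t)=|S\cap[t]|$. For $|T|=r\le m$ we have
\begin{equation}\label{e:coef}
\widehat L(T)=\frac{\binom mr}{\binom nr}\,\gamma(T)\;,\qquad\text{where}\quad\gamma(T)=\E\Bigl[\,\prod_{t\in T}u_{R(t)}\Bigm|T\subseteq S\Bigr]\;,
\end{equation}
and $\widehat L(T)=0$ for $|T|>m$. The ratio of the binomial coefficients is at most $\eps^r$, and it is $(1+o(1))\eps^r$ for fixed $r$. Let $V_r=\sum_{|T|=r}\widehat L(T)^2$ and $V_{\ge3}=\sum_{r\ge3}V_r$.

The proof has two stages. We first estimate the weights $V_r$, and then show that $D(u,n)$ is asymptotic to $(V_1+V_2)/2$. The second stage is needed even when $V_2$ is large, so that $L$ is far from constant.

\subsection{The weights of a regular word}

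Fix the balanced $p$-word $w$ and an integer $b\ge1$. Call a word {\em regular} if it agrees with a factor of $w^\infty$ outside its first $b$ and last $b$ positions. Every factor of a regular word is regular, and $\alpha w^k\beta$ is regular if $b\ge\max\{|\alpha|,|\beta|\}$. The positive constants $C,c$ below depend only on $w$ and $b$, and may change from line to line.

We use the fact that a hypergeometric variable with $\ell$ draws is distributed as a sum of $\ell$ independent Bernoulli variables, not necessarily with the same mean \cite{VM}. In particular, it satisfies the Chernoff bounds. If the population has size $N$ and a fraction $\theta$ of it is marked, the variance is $\ell\theta(1-\theta)(N-\ell)/(N-1)$.

\begin{lemma}\label{l:hyper}
Let $z_0,\ldots,z_\ell\in[-2,2]$. Suppose that outside the first $b$ and last $b$ positions, this sequence agrees with a $p$-periodic sequence in $[-2,2]$ of mean zero. If $Z$ is hypergeometric with $\ell$ draws and variance $\sigma^2$, then $|\E z_Z|\le Ce^{-c\sigma^2}$.
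\end{lemma}
\begin{proof}
For $|\zeta|=1$ we have $|1-q+q\zeta|^2=1-2q(1-q)(1-\operatorname{Re}\zeta)$. Multiplying over the Bernoulli summands gives $|\E\zeta^Z|\le\exp(-(1-\operatorname{Re}\zeta)\sigma^2)$. The periodic sequence is a linear combination, with bounded coefficients, of the sequences $\zeta^h$ with $\zeta^p=1$ and $\zeta\ne1$. So the bound holds for it. For the exceptional positions, we have
$$
\Pr[Z<b]\le e^b\,\E e^{-Z}\le e^be^{-\E Z/2}\le e^be^{-\sigma^2/2}\;,
$$
and the same holds for $\ell-Z$.
\end{proof}

\begin{lemma}\label{l:one}
Let $v$ be a regular $\ell$-word, let $N\ge2\ell\ge2$, and let $\gamma_{v,N}(t)$ be the coefficient $\gamma(\{t\})$ defined with $v,N$ in place of $u,n$. Then
$$
|\gamma_{v,N}(t)|\le C\exp\Bigl(-\frac{c\ell}N\min\{t-1,N-t\}\Bigr)\qquad\text{and}\qquad\frac1N\sum_{t=1}^N\gamma_{v,N}(t)^2\le\frac C\ell\;.
$$
\end{lemma}
\begin{proof}
We may assume that $\ell\ge2$. Given $t\in S$, the variable $R(t)-1$ is hypergeometric with $\ell-1$ draws from $N-1$ elements, of which $t-1$ are marked. Its variance is at least $\frac\ell{8N}\min\{t-1,N-t\}$. Lemma~\ref{l:hyper} gives the first bound, and summing a geometric series gives the second.
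\end{proof}

\begin{lemma}\label{l:V1}
If $u$ is regular, then $V_1\le C\eps$. If $u=\alpha w^k\beta$ with $\alpha,\beta$ fixed, then
$$
V_1=\bigl(Q(\alpha w^\infty)+Q(\beta^R(w^R)^\infty)+o(1)\bigr)\eps\;.
$$
\end{lemma}
\begin{proof}
We have $V_1=\eps^2\sum_t\gamma(\{t\})^2$, so the first claim follows from Lemma~\ref{l:one}. Fix $s>0$ and let $t=\lceil s/\eps\rceil$. Given $t\in S$, the law of $R(t)-1$ tends to the Poisson law with mean $s$. Hence $\gamma(\{t\})\to B_{\alpha w^\infty}(s)$. By Lemma~\ref{l:one} and dominated convergence, $\eps\sum_{t\le n/2}\gamma(\{t\})^2\to Q(\alpha w^\infty)$. The other half of the sum is handled by reversal.
\end{proof}

For a pair $T=\{t<t'\}$, denote its three gaps by $g_0=t-1$, $g_1=t'-t-1$ and $g_2=n-t'$.

\begin{lemma}\label{l:V2}
If $u$ is regular, then every pair $T$ satisfies
\begin{equation}\label{e:pair}
\gamma(T)^2\le C\bigl(e^{-c\eps g_1}+e^{-c\eps(g_0+g_2)}\bigr)\;.
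\end{equation}
Furthermore, $V_2=(Q(\rho^w)+o(1))\eps^2m$, uniformly over regular words.
\end{lemma}
\begin{proof}
We first show that $|\gamma(T)|\le Ce^{-c\eps\min\{g_0,g_1\}}$. Let $N=t'-1$. We may assume that $\eps N\ge1$. Condition on $T\subseteq S$ and let $\ell=R(t')-1$. Then $\ell-1$ is hypergeometric with mean between $\eps N/4$ and $\eps N$. By the Chernoff bounds, $\eps N/8\le\ell\le N/2$ with probability at least $1-Ce^{-c\eps N}$. Given $\ell$, the letter $u_{R(t')}$ is fixed and the expectation of $u_{R(t)}$ is $\gamma_{v,N}(t)$, where $v$ is the prefix of $u$ of length $\ell$. The claim now follows from Lemma~\ref{l:one}. By reversal, we also have $|\gamma(T)|\le Ce^{-c\eps\min\{g_1,g_2\}}$. The larger of the two minima is at least $\min\{g_1,(g_0+g_2)/2\}$, which proves \eqref{e:pair}.

Next, fix $\tau\in(0,1)$ and $s>0$, and let $t=\lceil\tau n\rceil$ and $g_1=\lfloor s/\eps\rfloor$. Let $Z_0$ and $Z_1$ count the elements of $S$ in the first two gaps, so that $\gamma(T)=\E[u_{1+Z_0}u_{2+Z_0+Z_1}]$. The law of $Z_1$ tends to the Poisson law with mean $s$. Given $Z_1=h$, where $h$ is fixed, $Z_0$ is hypergeometric with $m-2-h$ draws and its variance tends to infinity. Lemma~\ref{l:hyper}, applied to $z_i=u_{1+i}u_{2+i+h}-\rho^w_h$, shows that the conditional expectation tends to $\rho^w_h$. Hence $\gamma(T)\to B_{\rho^w}(s)$, along any sequence of regular words.

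The second term of \eqref{e:pair} sums to $O(\eps^{-2})=o(n/\eps)$ over all pairs. The first term sums to $O(e^{-cK}n/\eps)$ over the pairs with $g_1>K/\eps$. Applying bounded convergence to the pairs with $g_1\le K/\eps$, and then letting $K\to\infty$, we obtain $\sum_T\gamma(T)^2=(Q(\rho^w)+o(1))n/\eps$. By \eqref{e:coef}, $V_2$ is $(1+o(1))\eps^4$ times this sum.
\end{proof}

\begin{lemma}\label{l:V3}
If $u$ is regular, then $V_{\ge3}\le C\eps^2(e^{\eps m}-1)$.
\end{lemma}
\begin{proof}
Let $3\le r\le m$. Choose ranks $R_1<\cdots<R_r$ uniformly in $[m]$, independently of $S$, and put $t_j=s_{R_j}$. Then $T=\{t_1,\ldots,t_r\}$ is a uniformly random $r$-subset of $[n]$, and given $T$, the set $S$ is uniform among the $m$-sets containing it. If $r=3$, put $R_4=m+1$ and $t_4=n+1$.

Let $\mathcal G$ denote the data $(t_j,R_j)_{j\ne1,3}$, and define
$$
\ell_1=R_2-1\;,\quad N_1=t_2-1\;,\qquad \ell_3=R_4-R_2-1\;,\quad N_3=t_4-t_2-1\;.
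$$
For $j\in\{1,3\}$, the point $t_j$ lies in an interval of length $N_j$ that carries a factor of $u$ of length $\ell_j$. Given $\mathcal G$, the configurations in these two intervals are independent. Each is a uniformly random $\ell_j$-subset with a uniformly chosen element $t_j$. Let $X_j=\E[u_{R_j}\mid\mathcal G,t_j]$ and $A_j=\E[X_j^2\mid\mathcal G]$. Given $\mathcal G,t_1,t_3$, the expectation of $\prod_ju_{R_j}$ is $\pm X_1X_3$. Jensen's inequality therefore gives
$$
\E\gamma(T)^2\le\E[X_1^2X_3^2]=\E[A_1A_3]\;.
$$
By Lemma~\ref{l:one}, $A_j\le C/\ell_j+{\bf 1}[N_j<2\ell_j]$.

Now condition only on the ranks. The $m+1$ spacings of $S$ are exchangeable, so $N_j+1$ has the law of $s_{\ell_j+1}$. Thus
$$
\Pr[N_j<2\ell_j]\le\binom{2\ell_j}{\ell_j+1}\eps^{\ell_j+1}\le2^{-\ell_j}\;.
$$
The conditional expectation of $A_j^2$ is therefore at most $C/\ell_j^2$. By the Cauchy--Schwarz inequality, that of $A_1A_3$ is at most $C/(\ell_1\ell_3)$. Once the other $r-2$ ranks are chosen, there are exactly $\ell_1\ell_3$ choices for $(R_1,R_3)$. Hence $\E[1/(\ell_1\ell_3)]\le\binom m{r-2}/\binom mr$, and by \eqref{e:coef},
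$$
V_r=\frac{\binom mr^2}{\binom nr}\,\E\gamma(T)^2\le C\,\frac{\binom mr}{\binom nr}\binom m{r-2}\le C\eps^2\,\frac{(\eps m)^{r-2}}{(r-2)!}\;.
$$
Summing over $r\ge3$ completes the proof.
\end{proof}

\subsection{From weights to entropy}

Here norms refer to the uniform distribution on $\{-1,1\}^n$. We use Bonami's inequality \cite[Theorem 9.21]{ODonnell}: a polynomial $g$ of degree at most $2$ satisfies $\|g\|_k\le(k-1)\|g\|_2$ for all $k\ge2$. The next two lemmas hold for every word $u$.

\begin{lemma}\label{l:upper}
$D(u,n)\le\frac12(V_1+V_2)+32(V_1+V_2)^{3/2}+\frac52V_{\ge3}$.
\end{lemma}
\begin{proof}
Let $\phi(z)=(1+z)\ln(1+z)-z$, so that $D(u,n)=\E\phi(L-1)$. For $z\ge0$ we have $\phi(z)\le z^2/2$. For $-1\le z\le0$ we have $\phi(z)=\sum_{k\ge2}|z|^k/(k(k-1))\le z^2/2+|z|^3/2$. In both cases,
$$
\phi(z)\le\tfrac12z^2+\tfrac12\min\{|z|^3,z^2\}\;.
$$
Write $L-1=g+f$, where $g$ consists of the terms of degrees $1$ and $2$. Since $|g+f|\le2\max\{|g|,|f|\}$, we get $\phi(L-1)\le\frac12(g+f)^2+4|g|^3+2f^2$. Take expectations and use $\|g\|_2^2=V_1+V_2$, $\|f\|_2^2=V_{\ge3}$ and $\|g\|_3\le2\|g\|_2$.
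\end{proof}

\begin{lemma}\label{l:lower}
Let $I_1,\ldots,I_J$ be disjoint subsets of $[n]$. Let $W_j$ be the sum of $\widehat L(T)^2$ over some family of sets $T\subseteq I_j$ of size $1$ or $2$. If $W_j\le\delta^2$ for all $j$, where $0<\delta\le1/(2e)$, then
$$
D(u,n)\ge\bigl(\tfrac12-2e^3\delta\bigr)\sum_{j=1}^JW_j\;.
$$
\end{lemma}
\begin{proof}
Let $f_j$ be the sum of the terms of $L$ in the $j$'th family, and let $f=\sum_jf_j$. The Gibbs variational inequality states that $\E[L\ln L]\ge\E[Lf]-\ln\E e^f$. Here $\E[Lf]=\sum_jW_j$, and the $f_j$ are independent with mean zero. By Bonami's inequality and $(k-1)^k\le e^kk!$,
$$
\E e^{f_j}\le1+\tfrac12W_j+\sum_{k\ge3}\bigl(e\sqrt{W_j}\bigr)^k\le1+\bigl(\tfrac12+2e^3\delta\bigr)W_j\;.
$$
The lemma follows from $\ln(1+t)\le t$.
\end{proof}

Theorem~\ref{t:formula} is a consequence of Lemma~\ref{l:V1} and the following proposition.

\begin{proposition}\label{p:main}
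Uniformly over regular words,
$$
D(u,n)=\tfrac12V_1+\tfrac12Q(\rho^w)\,\eps^2m+o(\eps+\eps^2m)\;.
$$
\end{proposition}
\begin{proof}
We start with the lower bound. Partition $[n]$ into intervals of length $\Lambda=\lceil\eps^{-3/2}\rceil$, the last possibly shorter. Apply Lemma~\ref{l:lower} to all singletons and pairs contained in each interval. By Lemma~\ref{l:V1} and \eqref{e:pair},
$$
W_j\le V_1+C\eps^4(\Lambda/\eps+\eps^{-2})=O(\eps)\;,
$$
so we may take $\delta=o(1)$. There are at most $n/\Lambda$ boundaries between intervals, and each separates at most $g+1$ pairs with $g_1=g$. Hence the omitted pairs have total weight at most
$$
C\eps^4\Bigl(\frac n\Lambda\sum_{g\ge0}(g+1)e^{-c\eps g}+\eps^{-2}\Bigr)=O(\eps^{7/2}n+\eps^2)=o(\eps^2m)\;.
$$
The lower bound now follows from Lemmas \ref{l:V1} and \ref{l:V2}.

For the upper bound, by passing to subsequences we may assume that $\eps m$ either is bounded or tends to infinity. If it is bounded, then $V_1+V_2=O(\eps)$ and $V_{\ge3}=O(\eps^2)$ by Lemmas \ref{l:V1}--\ref{l:V3}. Lemma~\ref{l:upper} gives $D(u,n)\le\frac12(V_1+V_2)+o(\eps)$, as required.

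Suppose then that $\eps m\to\infty$, and fix a large constant $K$. Partition $[n]$ into $J=\lfloor\eps m/K\rfloor$ intervals of nearly equal lengths $N_j=(1+o(1))K/\eps^2$. Let $M_j$ be the number of elements of $S$ in the $j$'th interval. These numbers split $u$ into consecutive factors $u^1,\ldots,u^J$, all regular. Given the $M_j$, a sample from $P_u$ consists of independent samples from the distributions $P_{u^j}$ on $N_j$-words. Relative entropy is convex, and it is additive over products. Therefore
\begin{equation}\label{e:split}
D(u,n)\le\sum_{j=1}^J\E D(u^j,N_j)\;.
\end{equation}
The mean of $M_j$ is $\eps N_j=(1+o(1))K/\eps$. By the Chernoff bounds, $|M_j-\eps N_j|\le(\eps N_j)^{2/3}$ except with probability $2\exp(-c\eps^{-1/3})$. As $D(u^j,N_j)\le N_j\ln2$ always holds, the exceptional event contributes $o(\eps)$ to the expectation.

Outside this event we have $M_j\to\infty$, $M_j/N_j=(1+o(1))\eps$ and $M_j^2/N_j\to K$. The bounded case, which is uniform over regular words, then gives
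$$
D(u^j,N_j)\le C\eps+\bigl(\tfrac12Q(\rho^w)+o(1)\bigr)K\eps\;,
$$
where $C$ does not depend on $K$. Substituting in \eqref{e:split}, we obtain
$$
D(u,n)\le\bigl(\tfrac12Q(\rho^w)+C/K+o(1)\bigr)\eps^2m\;.
$$
Since $K$ is arbitrary, the proposition follows.
\end{proof}

\section{$D(a_m,n)$ versus $d(m,n)$}\label{sec:order}

Theorem~\ref{t:order} is obtained by combining \eqref{e:alt} with the two propositions below. As before, $\eps=m/n$.

\begin{proposition}\label{p:all}
As $\eps\to0$, every binary $m$-word $u$ satisfies $D(u,n)\ge(\frac1{32}-o(1))\eps$.
\end{proposition}
\begin{proof}
Let $t\le1/(4\eps)$. Given $t\in S$, the probability that $R(t)>1$ is at most $\eps t\le\frac14$. Hence $\frac12\le u_1\gamma(\{t\})\le1$. The total weight of these singletons is therefore between $(\frac1{16}-o(1))\eps$ and $\eps/4$. Apply Lemma~\ref{l:lower} with $J=1$.
\end{proof}

\begin{proposition}\label{p:small}
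For every $\eta>0$ there is a balanced word $w$ with $Q(\rho^w)<\eta$.
\end{proposition}
\begin{proof}
Fix $M$ with $\frac14\int_0^\infty\pi_{M-1}^2<\eta$. Let $v^1,v^2,\ldots$ be independent uniformly random $M$-words, and consider the balanced concatenation
$$
w=v^1(-v^1)v^2(-v^2)\cdots v^k(-v^k)\;.
$$
By the law of large numbers, almost surely as $k\to\infty$, we have $\rho^w_{M-1}\to-\frac12$ and $\rho^w_h\to0$ for every other fixed $h$. Fix an outcome with this property. Then $B_{\rho^w}(s)\to-\frac12\pi_{M-1}(s)$ for every $s$. It remains to find a square-integrable bound that does not depend on $k$.

The partial sums $F_i$ of $w^\infty$ are periodic and satisfy $|F_i|\le M$. Let $\kappa_h$ be the average of $F_iF_{i+h}$ over a period, so that $|\kappa_h|\le M^2$. Since $w_i=F_i-F_{i-1}$, we have $\rho^w_h=2\kappa_{h+1}-\kappa_h-\kappa_{h+2}$. Differentiating $B_z$ replaces $z$ by its forward difference, so $B_{\rho^w}=-B_\kappa''$. Now $\pi_h''(s)=\pi_h(s)((h-s)^2-h)/s^2$, and the Poisson law has mean and variance $s$. Thus $\sum_h|\pi_h''(s)|\le2/s$, and
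$$
|B_{\rho^w}(s)|\le\min\{1,\,2M^2/s\}\;.
$$
By dominated convergence, $Q(\rho^w)\to\frac14\int_0^\infty\pi_{M-1}^2<\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
If $n=\Omega(m^2)$, then $D(a_m,n)=O(m/n)$ by \eqref{e:alt}, while $d(m,n)=\Omega(m/n)$ by Proposition~\ref{p:all}.

If $n=o(m^2)$, then $m/n=o(m^3/n^2)$, so $D(a_m,n)=(\frac18+o(1))m^3/n^2$. Given $\eta>0$, take $w$ from Proposition~\ref{p:small} and let $u$ be the prefix of $w^\infty$ of length $m$. Lemma~\ref{l:V1} and Proposition~\ref{p:main} give $D(u,n)\le(\eta/2+o(1))m^3/n^2$. As $\eta$ is arbitrary, $d(m,n)=o(D(a_m,n))$.
\end{proof}

\end{document}
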